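\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Inference Without Compatibility or Ultra-Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Root-$n$ inference in high-dimensional linear models is usually confined to sparsity $s=o(\sqrt n/\log p)$. We determine what is possible beyond this point, up to $s\log p\le n^{1-c}$, when the law of the covariates is arbitrary. In the partially linear model with smooth noise, the efficient variance jumps from $\sigma_\epsilon^2/\sigma_\eta^2$ to $\sigma_\epsilon^2/d^2$, where $d^2$ is the variance of the treatment noise minus its Barankin bound. Among sub-Gaussian laws, only the Gaussian has $d=0$. We attain this variance without knowing the noise law, and in polynomial time under an $L_1$ bound on the coefficients. For a general smooth likelihood, we show that the minimax local power in this range is exactly that of the corresponding Neyman--Scott problem.
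\end{abstract}

\section{Introduction}

Confidence intervals for one coefficient among many have been available since the de-biased lasso of Zhang and Zhang (2014), van de Geer et al.\ (2014), and Javanmard and Montanari (2014). The standard setting consists of $n$ independent observations from
\begin{align}\label{model}
Y=X\beta+\mu(Z)+\epsilon,\qquad X=\nu(Z)+\eta .
\end{align}
Here $X$ is a scalar treatment, $Z\in\R^p$ with $p>n$, and the noises are independent of each other and of $Z$. The functions $\mu$ and $\nu$ are linear with at most $s$ non-zero coefficients. The target is $\beta$.

Two assumptions run through this literature. One is the compatibility condition on the design. The other is ultra-sparsity, $s=o(\sqrt n/\log p)$, which corresponds to the $n^{-1/4}$ requirement of double machine learning (Chernozhukov et al., 2018). Law and Ritov (2021) removed the first. For any design and any sub-Gaussian noise, their estimator has asymptotic variance $\sigma_\epsilon^2/\sigma_\eta^2$. It keeps ultra-sparsity, and it aggregates over all small models with no guarantee on the running time.

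Ultra-sparsity, for at least one of the two regressions, is usually regarded as unavoidable because of the lower bounds of Ren et al.\ (2015), Cai and Guo (2017), and Javanmard and Montanari (2018). Those bounds have Gaussian noise. Mackey et al.\ (2018) reached $s=o(n^{2/3}/\log p)$ for Gaussian covariates and non-Gaussian treatment noise. Jin et al.\ (2025) constructed corrections of higher order from cumulants, and showed that the usual rate cannot be improved for Gaussian or binary treatments. Such corrections need higher moments of the first-stage error to be small, which for an arbitrary design does not follow from a small prediction error. This leaves a basic question. Without conditions on the design, when is ultra-sparsity necessary, and what is the best precision when it fails?

We answer this question for $\sqrt n\ll s\log p\le n^{1-c}$. Throughout this range, a sparse nuisance function is exactly as harmful as a separate nuisance parameter for each observation, as in Neyman and Scott (1948). Theorem \ref{thm:general} proves this for a general smooth likelihood by computing the limit of the minimax local power. Thus $\sqrt n$-inference survives the loss of ultra-sparsity if and only if the score for $\beta$ is correlated with an estimating function that is unbiased at \emph{every} value of the nuisance.

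In model \eqref{model} the resulting variance is $\sigma_\epsilon^2/d^2$, where $d$ depends only on the law of $\eta$ and is positive for every non-Gaussian law that we consider. Theorem \ref{thm:upper} attains this variance without knowledge of that law, and Theorem \ref{thm:lower} shows that it cannot be lowered. The first stage may converge at any polynomial rate. The slow rate of the lasso is therefore enough, which gives a polynomial time procedure with neither compatibility nor ultra-sparsity. If efficiency is not required, $\mu$ may be any bounded function.

Several ideas come from earlier work. Estimating functions that are unbiased for all nuisance values are classical in mixture models (Lindsay, 1983; Bickel et al., 1993, Section 4.5) and underlie functional differencing (Bonhomme, 2012). Finite-order versions appear in Waterman and Lindsay (1996) and Bonhomme et al.\ (2024). We also recall a 2026 preprint on ``contour instruments'' that uses complex zeros of the moment generating function to obtain the rate $n^{-1/2}$ for non-Gaussian treatment noise. We have not been able to consult it, and we claim no priority for that rate by itself. To our knowledge, the exact bounds, their adaptive attainment, and the general characterization are new.

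\subsection{Organization of the Paper}
Section \ref{sec:beta} treats model \eqref{model}. It introduces $d$ in Section \ref{sec:inst}, constructs the estimator in Section \ref{sec:est}, and states the lower bound in Section \ref{sec:lower}. Section \ref{sec:general} covers general likelihoods, and Section \ref{sec:impl} discusses computation. All proofs are in Section \ref{sec:proofs}.

\subsection{General Notation and Definitions}
The dimension, the law of $Z$, and the regression functions may change with $n$. The laws of $\eta$ and $\epsilon$ do not. We write $m(Z)=\beta\nu(Z)+\mu(Z)$ for the mean of $Y$ given $Z$. The $L_r$ norm of a random variable is $\|\cdot\|_r$. The standard normal distribution function is $\Phi$, with upper quantile $z_\alpha$. Constants $C$ may change from line to line.

\begin{definition}
A function $J$ with $\E J(\eta)^2<\infty$ is an \emph{exact instrument} if $\E J(\eta+u)=0$ for every $u\in\R$.
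\end{definition}

\begin{definition}
The noise $\eta$ is \emph{smooth} if it has a positive density $f$ such that $\log f(x)+\lambda x^2/2$ is convex for some $\lambda>0$. In this case we put $\ell_u=f(\eta-u)/f(\eta)$.
\end{definition}

Every law with a Gaussian convolution factor is smooth. Smoothness is needed only for our statements about efficiency.

\section{Inference for $\beta$}\label{sec:beta}

\subsection{Exact Instruments}\label{sec:inst}
Suppose that a first stage produces $\hat\nu$ and $\hat m$. Put $U=\nu(Z)-\hat\nu(Z)$ and $\Delta=m(Z)-\hat m(Z)-\beta U$. The two residuals are
\begin{align}\label{resid}
\xi=X-\hat\nu(Z)=\eta+U,\qquad R=Y-\hat m(Z)=\beta\xi+\epsilon+\Delta .
\end{align}
Regressing $R$ on $\xi$ incurs the bias $\E[U\Delta]$, which can be of order $s\log p/n$. This is the source of the ultra-sparsity condition. If an exact instrument $J(\xi)$ is used instead, then $\E[J(\xi)\mid Z]=0$ and there is no bias at all. The variance is approximately $\sigma_\epsilon^2\,\E J(\eta)^2/\{\E\eta J(\eta)\}^2$.

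For smooth noise, let $\T$ be the closed linear span of $\{\ell_u:u\in\R\}$ in $L_2$, and let $\Pi$ be the projection onto $\T$. The exact instruments form the orthogonal complement of $\T$. The best one is therefore $J^*(\eta)=\eta-\Pi\eta$, and we define
\begin{align*}
d^2=\E J^*(\eta)^2=\sigma_\eta^2-\|\Pi\eta\|_2^2 .
\end{align*}
The subtracted term is the bound of Barankin (1949). It is the least variance at $u=0$ of an unbiased estimator of $u$ based on the single observation $\eta+u$.

\begin{proposition}\label{prop:d}
Let $\eta$ be centered and sub-Gaussian.
\begin{enumerate}
\item If $\eta$ is not Gaussian, there is a continuous exact instrument with $|J(x)|\le Ce^{C|x|}$ and $\E\eta J(\eta)\ne0$.
\item If $\eta$ is smooth, then $d^2\le\sigma_\eta^2-1/\lambda$, and $d=0$ if and only if $\eta$ is Gaussian.
\end{enumerate}
\end{proposition}

For example, let $\eta$ be an equal mixture of $N(-2,1)$ and $N(2,1)$, so that $\sigma_\eta^2=5$. Then $\sin(\pi x/4)$ is an exact instrument, and it gives $d^2\ge4/\cosh(\pi^2/16)>3.34$. Giving up ultra-sparsity then lengthens the confidence interval by less than $23\%$.

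\subsection{The Estimator}\label{sec:est}
Since the law of $\eta$ is unknown, the instrument has to be learned, and we only observe $\eta$ contaminated by $U$. Split the sample into blocks of sizes $n_0$, $n_0$, and $N=n-2n_0$, where $n_0=\lfloor n/\log n\rfloor$. The first block is used to compute $\hat\nu$ and $\hat m$ by any method. Below, $\E_Z$ integrates over a new copy of $Z$. Our assumptions are the following.

\begin{enumerate}
\item[(A1)] The variables $\eta$, $\epsilon$, and $Z$ are independent. The noises are centered and sub-Gaussian with positive variances, and $\beta$ is bounded.
\item[(A2)] For some $c>0$, $\E_Z\min(U^2,1)=O_P(n^{-c})$. Moreover, $\max_{i>n_0}|U_i|=O_P(1)$.
\item[(A3)] $\max_{i>n_0}|m(Z_i)-\hat m(Z_i)|=O_P(1)$.
\end{enumerate}

Fix a symmetric, infinitely differentiable density $\kappa$ supported on $[-1,1]$, and set
\begin{align*}
h=1/\log n,\qquad L_n=\exp\{(\log n)^{3/4}\},\qquad K_n=\sqrt n/L_n,\qquad M_n=\log\log n .
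\end{align*}
Write $\kappa_h=h^{-1}\kappa(\cdot/h)$, and let $\hat g(x)$ be the average of $\kappa_h(x-\xi_i)$ over the second block. Call a function $J$ a \emph{candidate} if $|J|\le K_n$ and $J$ vanishes outside $[-\log n,\log n]$. Partition this interval into cells of length at most $n^{-2}$. Among the candidates that are constant on cells, let $\hat J$ minimize
\begin{align}\label{objective}
\hat\Psi(J)=\int\{J(x)^2-2xJ(x)\}\,\hat g(x)\,dx
\end{align}
subject to
\begin{align}\label{constraints}
\Big|\int J(x+u)\hat g(x)\,dx\Big|\le\frac{L_n^2}{\sqrt n},\qquad \int J(x+u)^2\hat g(x)\,dx\le L_n
\end{align}
for all $u$ in an $n^{-2}$-net of $[-M_n,M_n]$. The zero function is always feasible.

On the third block, put $H_i=(\hat J*\kappa_h)(\xi_i)$, with average $\bar H$, and define
\begin{align*}
\hat\beta=\frac{\sum_i(H_i-\bar H)R_i}{\sum_i(H_i-\bar H)\xi_i},\qquad
\hat V=\frac{N\sum_i(H_i-\bar H)^2\hat e_i^2}{\{\sum_i(H_i-\bar H)\xi_i\}^2},
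\end{align*}
where the $\hat e_i$ are the values $R_i-\hat\beta\xi_i$ after centering.

\begin{theorem}\label{thm:upper}
Assume (A1)--(A3), and suppose that $\eta$ is not Gaussian.
\begin{enumerate}
\item We have $\hat V=O_P(1)$ and $(N/\hat V)^{1/2}(\hat\beta-\beta)\to N(0,1)$ in distribution.
\item If also $\eta$ is smooth and $\E_Z\min\{(m-\hat m)^2,1\}=o_P(1)$, then $\hat V\to\sigma_\epsilon^2/d^2$ in probability, and
\begin{align*}
\sqrt n(\hat\beta-\beta)\to N\big(0,\sigma_\epsilon^2/d^2\big)\quad\text{in distribution}.
\end{align*}
\end{enumerate}
\end{theorem}

Hence $\hat\beta\pm z_{\alpha/2}(\hat V/N)^{1/2}$ is an asymptotic $(1-\alpha)$ confidence interval. The theorem holds along every sequence of covariate laws and regression functions satisfying the assumptions. The next proposition supplies the first stage.

\begin{proposition}\label{prop:pilot}
Assume (A1) and let $\nu(z)=z^\top\delta$. Suppose that either $|\nu(Z)|$ is bounded by a known constant, or $Z$ is Gaussian with any covariance. Suppose also that one of the following holds for some $c>0$.
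\begin{enumerate}
\item[(a)] The vector $\delta$ has at most $s$ non-zero entries, and $s\log p\le n^{1-c}$.
\item[(b)] We have $\sum_j|\delta_j|\le b_n$ with $b_n^2\log p\le n^{1-c}$, and $\E\max_jn_0^{-1}\sum_{i\le n_0}Z_{ij}^2\le n^{o(1)}$.
\end{enumerate}
Let $\hat\nu$ be the least-squares fit under the constraint in (a) or (b), clipped to the known bound when there is one. Then (A2) holds. The same statement applies to $m$ and $\hat m$.
\end{proposition}

\begin{corollary}\label{cor:lasso}
Assume (A1) with $\eta$ smooth and not Gaussian. Suppose that $\nu$ and $m$ both satisfy the hypotheses of Proposition \ref{prop:pilot}(b). Then two lasso fits and one convex program give an estimator with $\sqrt n(\hat\beta-\beta)\to N(0,\sigma_\epsilon^2/d^2)$.
\end{corollary}

When the coefficient vectors have bounded Euclidean norm, condition (b) allows $s\log p$ of order $n^{1-c}$. The columns of the design may be arbitrarily collinear.

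\begin{remark}
If $m$ is bounded, then $\hat m=0$ satisfies (A3). The first part of Theorem \ref{thm:upper} therefore needs no model for $\mu$.
\end{remark}

\begin{remark}
The theorem is pointwise in the law of $\eta$. It gives nothing for Gaussian noise, where $\sqrt n$-inference is impossible in this range. We do not address the computational problem that Law and Ritov (2021) leave open for ultra-sparse Gaussian models.
\end{remark}

\subsection{Optimality of the Variance}\label{sec:lower}
For the lower bound, we work in the regime
\begin{align}\label{regime}
p\ge n^{1+c},\qquad s\to\infty,\qquad s\log p/\sqrt n\to\infty,\qquad s\log p\le n^{1-c},
\end{align}
for some $c>0$. Given classes of laws $\mathcal P_n(\beta)$ and $t>0$, define the \emph{minimax local power}
\begin{align*}
\pi_n(t)=\sup\Big\{\inf_{P\in\mathcal P_n(\beta_0+t/\sqrt n)}\E_P\phi\;:\;\sup_{P\in\mathcal P_n(\beta_0)}\E_P\phi\le\alpha\Big\},
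\end{align*}
where $\phi$ ranges over all tests based on $n$ observations and $\alpha\in(0,1)$ is fixed.

\begin{theorem}\label{thm:lower}
Assume \eqref{regime} and (A1), with $\eta$ smooth and $\epsilon$ Gaussian. Let $\mathcal P_n(\beta)$ consist of the laws \eqref{model} in which $\mu$ and $\nu$ are linear, involve at most $s$ covariates in total, and are bounded by $M$. Then
\begin{align*}
\lim_{M\to\infty}\limsup_{n\to\infty}\pi_n(t)\le\Phi(td/\sigma_\epsilon-z_\alpha).
\end{align*}
This holds even if both noise laws and the law of $Z$ are known.
\end{theorem}

When $d>0$, the test based on $\hat\beta$ attains this power for every $M$, by Theorem \ref{thm:upper} and Proposition \ref{prop:pilot}(a). No estimator that is uniformly asymptotically normal over these classes can have variance below $\sigma_\epsilon^2/d^2$.

Together with Law and Ritov (2021), this identifies the variance on both sides of $s\log p\asymp\sqrt n$. It is $\sigma_\epsilon^2/\sigma_\eta^2$ below the threshold and $\sigma_\epsilon^2/d^2$ above it. By Proposition \ref{prop:d}, the jump is always strict, and it is infinite only for Gaussian noise.

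\begin{remark}\label{rem:lfd}
After their columns are rescaled, the least favorable laws also satisfy condition (b) of Proposition \ref{prop:pilot}. The polynomial time estimator of Corollary \ref{cor:lasso} is thus efficient in its own class. These laws have rare binary covariates, and a smaller variance may be possible for special designs such as Gaussian ones.
\end{remark}

\section{Inference in General Likelihood Models}\label{sec:general}

Let $\{q_{\beta,\theta}\}$ be positive densities for an observation $W$. Here $\beta$ is real, and $\theta$ lies in a compact rectangle $\Theta$ of fixed dimension with non-empty interior. Let $\mathcal P_n(\beta)$ now be the set of laws of $(W,Z)$ such that
\begin{align*}
W\mid Z\sim q_{\beta,\theta(Z)},\qquad \theta(Z)=\Gamma^\top Z\in\Theta\ \text{ almost surely},
\end{align*}
where $\Gamma$ has at most $s$ non-zero rows and the law of $Z$ is arbitrary. Write $\E_\theta$ and $\|\cdot\|_{r,\theta}$ for the expectation and norms under $q_{\beta_0,\theta}$, and put $\ell_\theta(\beta,\theta')=q_{\beta,\theta'}/q_{\beta_0,\theta}$. We assume the following, uniformly over $\theta,\theta'\in\Theta$.

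\begin{enumerate}
\item[(B1)] For each $r\geq 1$, there is a neighborhood of $\beta_0$ such that, for $\beta$ and $\beta'$ in it, the $L_r(q_{\beta,\theta})$ norm of $q_{\beta',\theta'}/q_{\beta,\theta}-1$ is at most $C_r(|\beta'-\beta|+|\theta'-\theta|)$.
\item[(B2)] There are scores $S_\theta$ such that, for $\beta$ near $\beta_0$,
\begin{align*}
\|\ell_\theta(\beta,\theta')-\ell_\theta(\beta_0,\theta')-(\beta-\beta_0)S_\theta\|_{2,\theta}\le C|\beta-\beta_0|\big(|\beta-\beta_0|+|\theta'-\theta|\big).
\end{align*}
\item[(B3)] There is a bounded vector statistic $T(W)$ with $|\E_{\theta'}T-\E_\theta T|\ge|\theta'-\theta|/C$.
\end{enumerate}

Classical theory projects $S_\theta$ away from the scores for $\theta$. We project it away from all of the likelihood ratios. Let $\T_\theta$ be the closed span of $\{\ell_\theta(\beta_0,\theta'):\theta'\in\Theta\}$ in $L_2(q_{\beta_0,\theta})$, and define
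\begin{align*}
I(\theta)=\min_{\varphi\in\T_\theta}\|S_\theta-\varphi\|_{2,\theta}^2,\qquad I_*=\inf_{\theta\in\Theta}I(\theta).
\end{align*}

\begin{theorem}\label{thm:general}
Assume \eqref{regime} and (B1)--(B3). For every $t>0$,
\begin{align*}
\lim_{n\to\infty}\pi_n(t)=\Phi\big(t\sqrt{I_*}-z_\alpha\big).
\end{align*}
\end{theorem}

The limit does not depend on $s$ or $p$. If $I_*=0$, no estimator is uniformly $\sqrt n$-consistent, since such an estimator would give a test with non-trivial power for large $t$.

Suppose, for example, that $q_{\beta_0,\theta}$ is a full-rank exponential family in $\theta$ with sufficient statistic $T'$. By completeness, $\T_\theta$ consists of all square-integrable functions of $T'$, so
\begin{align*}
I(\theta)=\E_\theta\,\mathrm{Var}_\theta(S_\theta\mid T').
\end{align*}
This vanishes when $T'$ determines $W$. That is the case for a Gaussian or logistic treatment with a Gaussian outcome, and for the odds ratio of a binary treatment and a binary outcome. Ultra-sparsity is necessary in all of these models for the same reason. In contrast, $I_*>0$ for the odds ratio in matched pairs. There the conditional likelihood is optimal throughout \eqref{regime}.

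\begin{remark}
The theorem also applies to the structure-agnostic formulation of Balakrishnan et al.\ (2023) and Jin and Syrgkanis (2024). There one knows only that $\theta(\cdot)$ is within $L_2$ distance $\varepsilon_n$ of a given first-stage estimate. Our test uses nothing more than this, and our least favorable laws can be placed within any distance $\varepsilon_n\gg n^{-1/4}$ of a constant. For $n^{-1/4}\ll\varepsilon_n\le n^{-c}$, the limit is therefore the same in the worst case over first stages. Thus the $n^{-1/4}$ requirement can be relaxed if and only if $I_*>0$.
\end{remark}

\section{Implementation}\label{sec:impl}

The problem \eqref{objective}--\eqref{constraints} has $O(n^2\log n)$ variables, a convex quadratic objective, and $O(n^2\log n)$ linear or convex quadratic constraints. Its size does not depend on $p$. The proofs tolerate additive errors of order $1/n$ in the objective and the constraints, so standard convex optimization solves it in polynomial time. The only step involving the high-dimensional covariates is the first stage, which in Corollary \ref{cor:lasso} is the constrained lasso.

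There is no conflict with the hardness result of Zhang et al.\ (2014). That result concerns the fast prediction rate, which we never use. Our tuning sequences were chosen to keep the proofs short, and we have not studied finite sample performance.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:inst}}

\begin{lemma}\label{lem:lr}
Let $\eta$ be smooth and $r\ge1$. Then $\|\ell_u\|_r\le\exp\{\lambda(r-1)u^2/2\}$ for all $u$. Moreover, $\|\ell_u-1\|_r\le C|u|$ for $|u|\le M$, where $C$ depends on $r$, $M$, and $\lambda$.
\end{lemma}
\begin{proof}
Write $x-u=(1-1/r)x+(x-ru)/r$. Convexity of $\log f(x)+\lambda x^2/2$ gives
\begin{align*}
f(x-u)^rf(x)^{1-r}\le f(x-ru)\exp\{\lambda r(r-1)u^2/2\}.
\end{align*}
Integrating proves the first claim, and also the second when $|u|\geq 1$.

For $0<|u|\le1$, the first claim gives $\E\ell_u^{1/|u|}\le e^{\lambda}$. A change of variables gives $\E\ell_u^{-1/|u|}=\E\ell_{-u}^{1+1/|u|}\le e^\lambda$. Hence all moments of $|\log\ell_u|/|u|$ are bounded. The second claim follows from $|\ell_u-1|\le|\log\ell_u|\max(1,\ell_u)$ and Cauchy--Schwarz.
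\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:d}]
The function $\mathcal M(z)=\E e^{z\eta}$ is entire, and $|\mathcal M(z)|\le e^{C|z|^2}$. If it had no zeros, Hadamard's factorization theorem would make it the exponential of a quadratic, and $\eta$ would be Gaussian. So let $z_0$ be a zero of multiplicity $k\ge1$, and put $J(x)=x^{k-1}e^{z_0x}$. Then
\begin{align*}
\E J(\eta+u)=\partial_z^{k-1}\{e^{zu}\mathcal M(z)\}\big|_{z=z_0}=0,\qquad \E\eta J(\eta)=\mathcal M^{(k)}(z_0)\ne0 .
\end{align*}
The real or the imaginary part of $J$ proves the first claim.

For the second, note that $\ell_u-1\in\T$ and $\E\eta(\ell_u-1)=u$. By Lemma \ref{lem:lr}, $\|\Pi\eta\|_2^2\ge u^2/(e^{\lambda u^2}-1)$, and we let $u\to0$. For Gaussian noise we may take $\lambda=1/\sigma_\eta^2$, so $d=0$. Otherwise $d>0$ by the first claim.
\end{proof}

\subsection{Proofs for Section \ref{sec:est}}

The procedure depends on the last two blocks only through \eqref{resid}. By (A2) and (A3), truncating $U$ and $\Delta$ at a large constant $M$ changes the data with arbitrarily small probability. We may therefore condition on the first block and assume that, for a fixed $a\in(0,1)$,
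\begin{align*}
|U|\le M,\qquad|\Delta|\le M,\qquad\|U\|_2\le n^{-a}.
\end{align*}
Let $\zeta\sim\kappa$ be independent of everything else, and put $V=U+h\zeta$. The mean of $\hat g$ is the density $g$ of $\eta+V$. Write $\|J\|_g^2=\int J^2g$ and $J_u=J(\cdot+u)$, and let $\Psi$ be \eqref{objective} with $g$ in place of $\hat g$.

\begin{lemma}\label{lem:kde}
With probability tending to one, the following bounds hold for all candidates $J$ and all $|u|\le M_n$:
\begin{align*}
\Big|\int J_u(\hat g-g)\Big|\le\frac{\log^2n}{\sqrt n}\|J_u\|_g,\qquad
\Big|\int J_u^2(\hat g-g)\Big|\le o(1)\|J_u\|_g,\qquad
|\hat\Psi(J)-\Psi(J)|\le o(1)\|J\|_g .
\end{align*}
\end{lemma}
\begin{proof}
Let $\chi^2$ be the integral of $(\hat g-g)^2/g$ over $\{|x|\le2\log n,\ g(x)>0\}$. Since $\mathrm{Var}\,\hat g(x)\le Cg(x)/(n_0h)$, we have $\E\chi^2\le C\log^3n/n$. Hence $\chi\le\log^2n/\sqrt n$ with probability tending to one. Apply Cauchy--Schwarz to $J_u$, $J_u^2$, and $xJ$, and use $K_n\chi\to0$ and $\chi\log n\to0$.
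\end{proof}

From now on we condition on the second block as well, and work on the event of Lemma \ref{lem:kde}.

The discretization is harmless because $\int|\hat g'|\le C/h$ and $K_n^2=n/L_n^2$. Indeed, moving $u$ by $n^{-2}$ changes each integral in \eqref{constraints} by $O(1/n)$. Replacing a candidate by its cell averages changes the linear integrals by $O(1/n)$. By Jensen's inequality, it increases the quadratic ones by at most $O(1/n)$.

Let $\psi=\hat J*\kappa_h$. For a new observation, put $H=\psi(\eta+U)=\E[\hat J(\eta+V)\mid\eta,U]$.

\begin{lemma}\label{lem:feasible}
Let $J^\circ$ be an exact instrument. Suppose that either $J^\circ$ is continuous with $|J^\circ(x)|\le Ce^{C|x|}$, or $\eta$ is smooth. Then $\E H^2=O(1)$ and
\begin{align}\label{oracle}
\E H^2-2\E\eta H\le\E\{J^\circ(\eta)^2-2\eta J^\circ(\eta)\}+o(1).
\end{align}
\end{lemma}
\begin{proof}
Let $J_n=J^\circ\ind\{|J^\circ|\le K_n,\ |x|\le\log n\}$. We claim that, for large $n$ and all $|u|\le2M_n$,
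\begin{align}\label{claims}
\E J_n(\eta+u)^2\le L_n/2,\qquad|\E J_n(\eta+u)|\le L_n^{3/2}/\sqrt n,
\end{align}
and that $\Psi(J_n)$ is at most the right side of \eqref{oracle}.

In the first case, $\E J^\circ(\eta+u)^2$ is at most a power of $\log n$. Since $\E J^\circ(\eta+u)=0$,
\begin{align*}
|\E J_n(\eta+u)|\le K_n^{-1}\E J^\circ(\eta+u)^2+\|J^\circ(\eta+u)\|_2\,P(|\eta|>\log n-2M_n)^{1/2}.
\end{align*}
This gives \eqref{claims}. The claim about $\Psi(J_n)$ follows by dominated convergence, because $V$ is bounded and tends to zero in probability.

In the second case, the event $A=\{|J^\circ(\eta)|>K_n\text{ or }|\eta|>\log n\}$ has probability at most $CK_n^{-2}$. For $r>2$, H\"older's inequality and Lemma \ref{lem:lr} give
\begin{align}
\E J_n(\eta+u)^2&=\E[J_n(\eta)^2\ell_u]\le e^{\lambda ru^2/2}K_n^{2/r}\|J^\circ(\eta)\|_2^{2-2/r},\label{holder}\\
|\E J_n(\eta+u)|&=|\E[J^\circ(\eta)\ind_A\ell_u]|\le Ce^{\lambda ru^2/2}K_n^{-1+2/r}.\nonumber
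\end{align}
Take $r=\sqrt{\log n}$. Then $e^{\lambda ru^2/2}K_n^{2/r}\le L_n^{1/4}$ for large $n$, which proves \eqref{claims}.

Next take $r=(\log n)^{3/2}$ in \eqref{holder}. For $|u|\le2h$, this gives $\E J_n(\eta+u)^2\le\E J^\circ(\eta)^2+o(1)$. Since $L_nP(|U|>h)\to0$, it follows that $\|J_n\|_g^2\le\E J^\circ(\eta)^2+o(1)$. Lemma \ref{lem:lr} also gives $\|\eta(\ell_u-1)\|_2\le C|u|$ for $|u|\le M+1$. Therefore
\begin{align*}
\int xJ_n(x)g(x)\,dx=\E[\eta J_n(\eta)\ell_V]\to\E\eta J^\circ(\eta),
\end{align*}
and the claim is proved in both cases.

Now $|V|\le M_n$ for large $n$. By \eqref{claims} and Lemma \ref{lem:kde}, the cell average of $J_n$ satisfies \eqref{constraints}. Hence $\hat\Psi(\hat J)$ is at most the right side of \eqref{oracle}. Lemma \ref{lem:kde} then gives $\|\hat J\|_g=O(1)$, and the same bound for $\Psi(\hat J)$. Finally, $\E H^2\le\|\hat J\|_g^2$ by Jensen's inequality, and
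\begin{align*}
\E\eta H=\int x\hat J(x)g(x)\,dx-\E[V\hat J(\eta+V)]=\int x\hat J(x)g(x)\,dx+o(1).
\end{align*}
This proves \eqref{oracle}.
\end{proof}

The constraints make the instrument nearly unbiased for shifts of the contaminated noise $\eta+U$. The next lemma removes the contamination. Let $F(u)=\E\psi(\eta+u)$, and define the operator $Q$ by $(QF)(u)=\E F(u+U)$.

\begin{lemma}\label{lem:bias}
For large $n$, $|QF(u)|\le2L_n^2/\sqrt n$ whenever $|u|\le M_n$. Moreover, $\|F(U)-F(0)\|_2=o(n^{-1/2})$.
\end{lemma}
\begin{proof}
The second constraint and Lemma \ref{lem:kde} give $\|\hat J_u\|_g^2\le2L_n$. Since $QF(u)=\int\hat J_ug$, the first constraint and Lemma \ref{lem:kde} give the first claim.

Fix an integer $r\ge1+4/a$. The kernel is smooth, so $\sup|F^{(r)}|\le CK_nh^{-r}\le n^{1/2}$ for large $n$. We use the identity
\begin{align*}
F=\sum_{k=0}^{r-1}(I-Q)^kQF+(I-Q)^rF .
\end{align*}
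The operator $I-Q$ commutes with differentiation, and $\sup|(I-Q)G|\le\E|U|\sup|G'|$ for any differentiable $G$. The last term is therefore at most $n^{1/2-ar}\le1/n$.

For $|u|\le M+1$, the sum involves values of $QF$ only in $[-rM-1,rM+1]$, with total weight at most $2^r$. This interval lies in $[-M_n,M_n]$ for large $n$. Hence $|F(u)|\le n^{-1/2+o(1)}$ for $|u|\le M+1$.

Taylor's theorem and the equivalence of norms on polynomials of degree less than $r$ give, for $0<\tau\le1$,
\begin{align*}
\sup_{|u|\le M}|F'(u)|\le C\Big(\tau^{-1}\sup_{|u|\le M+1}|F(u)|+\tau^{r-1}\sup|F^{(r)}|\Big).
\end{align*}
With $\tau=n^{-a/2}$, the right side is at most $n^{-1/2+a/2+o(1)}$. Multiplying by $\|U\|_2\le n^{-a}$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply Lemma \ref{lem:feasible} to the instrument of Proposition \ref{prop:d}, scaled so that the expectation on the right of \eqref{oracle} is negative. This shows that $\E\eta H$ and $\E H^2$ are bounded away from zero and infinity. Lemma \ref{lem:bias} gives $\E H=QF(0)\to0$.

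Put $e=\epsilon+\Delta-\E\Delta$. Since $\E[H\mid Z]=F(U)$, Lemma \ref{lem:bias} yields
\begin{align*}
\E[He]=\E\big[\{F(U)-F(0)\}(\Delta-\E\Delta)\big]=o(n^{-1/2}).
\end{align*}
The quantity $\omega_n^2=\E[H^2e^2]=\sigma_\epsilon^2\E H^2+\E[H^2(\Delta-\E\Delta)^2]$ is bounded away from zero and infinity. Also $\E[H^4e^4]\le CK_n^2=o(n)$. Lyapunov's theorem therefore gives $N^{-1/2}\sum_iH_ie_i/\omega_n\to N(0,1)$.

By \eqref{resid},
\begin{align*}
\hat\beta-\beta=\frac{N^{-1}\sum_iH_ie_i-\bar H\bar e}{N^{-1}\sum_i(H_i-\bar H)\xi_i},
\end{align*}
where $\bar H=o_P(1)$ and $\bar e=O_P(n^{-1/2})$. The denominator is $\E\eta H+o_P(1)$, by Chebyshev's inequality and $K_n^2/N\to0$. Hence $\sqrt N(\hat\beta-\beta)\,\E[\eta H]/\omega_n\to N(0,1)$.

The fourth moment bound gives $N^{-1}\sum_iH_i^2e_i^2=\omega_n^2+o_P(1)$. Since $\max_i|\xi_i|=O_P(\sqrt{\log n})$, we also have $\max_i|\hat e_i-e_i|=o_P(1)$. Thus $\hat V=\omega_n^2/(\E\eta H)^2+o_P(1)$, which proves the first part.

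For the second part, apply Lemma \ref{lem:feasible} with $J^\circ=J^*$ to get
\begin{align*}
\E H^2-2\E\eta H\le-d^2+o(1).
\end{align*}
For each fixed $u$, $\E[\ell_uH]=QF(u)\to0$. Since $\E H^2$ is bounded and $\Pi\eta$ is a limit of linear combinations of the $\ell_u$, it follows that $\E[H\,\Pi\eta]\to0$. Therefore
\begin{align*}
\E\{H-J^*(\eta)\}^2=\E H^2-2\E\eta H+d^2+o(1)\to0 .
\end{align*}
Consequently $\E\eta H\to d^2$. Now $\Delta$ is bounded, is independent of $\eta$, and tends to zero in $L_2$. So $\omega_n^2\to\sigma_\epsilon^2d^2$. Since $N/n\to1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pilot}]
The argument is in the spirit of Greenshtein and Ritov (2004). Let $\hat\delta$ be the constrained least-squares estimator. The basic inequality and a sub-Gaussian maximal inequality bound its in-sample error $n_0^{-1}\sum_i\{Z_i^\top(\hat\delta-\delta)\}^2$. The bound is $O_P(s\log p/n_0)$ in case (a), and $O_P(n^{o(1)}b_n\sqrt{\log p/n_0})$ in case (b).

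Consider the functions $z\mapsto\min\{(z^\top v)^2,1\}$, where $v$ ranges over differences of feasible vectors. In case (a), they are Lipschitz transforms of clipped linear functions from at most $p^{2s}$ vector spaces of dimension at most $2s$. By the uniform entropy bound, their empirical means are uniformly within $O_P(\sqrt{s\log p/n_0})$ of their expectations (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1). In case (b), symmetrization and contraction give the uniform bound $O_P(n^{o(1)}b_n\sqrt{\log p/n_0})$.

In both cases, $\E_Z\min(U^2,1)=O_P(n^{-c/3})$ before clipping. If $\nu$ is bounded, clipping reduces $|U|$ and makes it bounded. If $Z$ is Gaussian, then so is $U$, given the first block. In that case $\E_ZU^2=O_P(n^{-c/3})$ and $\max_i|U_i|=o_P(1)$. The same proof applies to $m$, because $Y=m(Z)+\beta\eta+\epsilon$.
\end{proof}

Corollary \ref{cor:lasso} follows from Theorem \ref{thm:upper} and Proposition \ref{prop:pilot}.

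\subsection{Proofs for Section \ref{sec:general}}

Conditions (B1) and (B2) imply that $\E_\theta S_\theta=0$ and, by Fatou's lemma, that $\|S_\theta\|_{4,\theta}\le C$. Theorem \ref{thm:general} follows from the next two lemmas. The first hides a latent variable among many irrelevant covariates. It combines the covering idea of Wyner (1975) with the second moment method of Ingster and Suslina (2003).

\begin{lemma}\label{lem:converse}
Assume \eqref{regime}, (B1), and (B2). For every $\theta_0\in\Theta$,
\begin{align*}
\limsup_{n\to\infty}\pi_n(t)\le\Phi\big(t\sqrt{I(\theta_0)}-z_\alpha\big).
\end{align*}
\end{lemma}
\begin{proof}
Write $q=q_{\beta_0,\theta_0}$ and $\beta_1=\beta_0+t/\sqrt n$, and fix $\varepsilon>0$. Since $S_{\theta_0}$ is centered, there are $\theta_1,\dots,\theta_A\in\Theta$ and real numbers $c_1,\dots,c_A$ such that
\begin{align*}
\tilde S=S_{\theta_0}-\sum_{a=1}^Ac_a\{\ell_{\theta_0}(\beta_0,\theta_a)-1\}\qquad\text{satisfies}\qquad\|\tilde S\|_{2,\theta_0}^2\le I(\theta_0)+\varepsilon .
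\end{align*}
For a small constant $c_*$ chosen below, let
\begin{align*}
s'=\min\Big\{\Big\lfloor\frac{s-1}A\Big\rfloor,\Big\lceil\frac{\sqrt n\log n}{\log p}\Big\rceil\Big\},\qquad\rho=\frac{c_*s'\log p}n .
\end{align*}
By \eqref{regime}, $\rho\to0$, $\sqrt n\rho\to\infty$, and $s'\le2\sqrt n$. For $k\in\{0,1\}$, define weights and mixtures by
\begin{align*}
w^k_a=\rho-\frac{k\,t\,c_a}{\sqrt n}\quad(1\le a\le A),\qquad w^k_0=1-\sum_{a=1}^Aw^k_a,\qquad\bar q_k=\sum_{a=0}^Aw_a^k\,q_{\beta_k,\theta_a}.
\end{align*}
For large $n$, we have $0<w_a^k\le2\rho$ whenever $a\ge1$.

\emph{Step 1: testing the mixtures.} We have
\begin{align*}
\bar q_1-\bar q_0=\sum_{a=0}^Aw_a^1(q_{\beta_1,\theta_a}-q_{\beta_0,\theta_a})-\frac t{\sqrt n}\sum_{a=1}^Ac_a(q_{\beta_0,\theta_a}-q).
\end{align*}
By (B2) and $\rho\to0$, it follows that $\sqrt n(\bar q_1-\bar q_0)/q\to t\tilde S$ in $L_2(q)$. Also $\bar q_0/q\ge1-A\rho$, and $\bar q_0/q\to1$ pointwise. Hence $D_n=\sqrt n(\bar q_1/\bar q_0-1)$ converges in $q$-probability, and $D_n^2\bar q_0\to t^2\tilde S^2q$ in $L_1$.

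Under $\bar q_0$, the variable $D_n$ is thus centered and satisfies Lindeberg's condition, with variance tending to $\varsigma^2=t^2\|\tilde S\|_{2,\theta_0}^2$. The log-likelihood ratio of $n$ observations converges to $N(-\varsigma^2/2,\varsigma^2)$. By the Neyman--Pearson lemma and Le Cam's third lemma, any test of $\bar q_0^{\otimes n}$ against $\bar q_1^{\otimes n}$ with level $\alpha+o(1)$ has power at most $\Phi(\varsigma-z_\alpha)+o(1)$.

\emph{Step 2: the design.} Let $G=\lfloor(p-1)/(2As')\rfloor$. Draw $B$ uniformly from $\{1,\dots,s'\}$. Independently, draw labels $\Lambda_{k,j}\in\{0,\dots,A\}$ with law $w^k$, for $k\in\{0,1\}$ and $j\le G$. The vector $Z$ consists of the constant $1$, the indicators
\begin{align*}
\ind\{B=b,\ \Lambda_{k,j}=a\}\qquad(b\le s',\ k\in\{0,1\},\ j\le G,\ 1\le a\le A),
\end{align*}
and as many zeros as are needed to reach length $p$. Its law is the same under both hypotheses.

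For $\mathbf j\in\{1,\dots,G\}^{s'}$, let $P_{k,\mathbf j}$ be the law with $\beta=\beta_k$ and $\theta(Z)=\theta_a$, where $a=\Lambda_{k,j_B}$. This function is linear in $Z$ and involves $1+As'\le s$ coordinates. So $P_{k,\mathbf j}\in\mathcal P_n(\beta_k)$.

\emph{Step 3: the covariates reveal nothing.} Let $Q_k$ be the law under which $W\sim\bar q_k$ is independent of $Z$. The density of $P_{k,\mathbf j}$ relative to $Q_k$ is $q_{\beta_k,\theta_a}(W)/\bar q_k(W)$, with $a=\Lambda_{k,j_B}$. Given $W$ and $B$, it has mean one. The densities for $\mathbf j$ and $\mathbf j'$ are conditionally independent unless $j_B=j'_B$. Their product therefore has mean $1+\chi\cdot\#\{b:j_b=j_b'\}/s'$, where
\begin{align*}
\chi=\sum_{a=0}^Aw_a^k\int\frac{q_{\beta_k,\theta_a}^2}{\bar q_k}-1\le\sum_{a=1}^A\frac{w_a^k}{w_0^k}\int\frac{q_{\beta_k,\theta_a}^2}{q_{\beta_k,\theta_0}}\le C\rho .
\end{align*}
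Here we used $\bar q_k\ge w_0^kq_{\beta_k,\theta_0}$ and (B1). The constant $C$ does not depend on $c_*$.

Let $\bar P_k$ be the average of $P_{k,\mathbf j}^{\otimes n}$ over $\mathbf j$. For independent uniform $\mathbf j$ and $\mathbf j'$, the number of agreements is binomial with parameters $s'$ and $1/G$. Hence
\begin{align*}
1+\chi^2(\bar P_k,Q_k^{\otimes n})\le\Big(1+\frac{e^{n\chi/s'}-1}G\Big)^{s'}\le\exp\big(s'p^{Cc_*}/G\big).
\end{align*}
Now $s'/G=O(n/p)=O(p^{-c/(1+c)})$. If $c_*$ is small enough, $\bar P_k$ and $Q_k^{\otimes n}$ are at total variation distance $o(1)$.

A level $\alpha$ test for $\mathcal P_n(\beta_0)$ thus has level $\alpha+o(1)$ under $Q_0^{\otimes n}$. Its minimum power over $\mathcal P_n(\beta_1)$ is at most its power under $Q_1^{\otimes n}$ plus $o(1)$. Under $Q_0$ and $Q_1$, the covariates are independent of $W$ and have the same law, so Step 1 applies. Letting $\varepsilon\to0$ completes the proof.
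\end{proof}

\begin{lemma}\label{lem:attain}
Assume (B1)--(B3) and $s\log p\le n^{1-c}$. Then $\liminf_n\pi_n(t)\ge\Phi(t\sqrt{I_*}-z_\alpha)$.
\end{lemma}
\begin{proof}
If $I_*=0$, the constant test suffices, so assume $I_*>0$. Consider any sequence of laws in $\mathcal P_n(\beta)$, where $\beta=\beta_0+t'/\sqrt n$ and $t'\in\{0,t\}$.

\emph{Step 1: the first stage.} The map $\tau(\theta)=\E_\theta T$ is Lipschitz by (B1). On the first $n_0$ observations, minimize $\sum_i|T(W_i)-\tau(\theta'(Z_i))|^2$ over linear functions $\theta'(\cdot)$ of $s$ covariates, clipped to $\Theta$. The loss is bounded and Lipschitz. As in the proof of Proposition \ref{prop:pilot}, its empirical mean is uniformly within $O_P(\sqrt{s\log p/n_0})$ of its expectation. Moreover, $\E[T\mid Z]=\tau(\theta(Z))+O(n^{-1/2})$ by (B1).

Round the minimizer to a finite $1/n$-net of $\Theta$, and call the result $\hat\theta(\cdot)$. By (B3), there is $a\in(0,1/2)$ such that $D=|\hat\theta(Z)-\theta(Z)|$ satisfies $\E_ZD\le n^{-a}$ with probability tending to one. We condition on this first stage.

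\emph{Step 2: the test.} Let $J_\theta$ be the residual of $S_\theta$ after projection onto $\T_\theta$. Put
\begin{align*}
K=n^{1/2-a/4},\qquad J'_\theta=J_\theta\ind\{|J_\theta|\le K\},\qquad\tilde J_\theta=J_\theta'-\E_\theta J'_\theta,\qquad v(\theta)=\E_\theta\tilde J_\theta^2\le I(\theta).
\end{align*}
H\"older's and Markov's inequalities give $\E_\theta[\tilde J_\theta S_\theta]=I(\theta)+O(K^{-1/2})$. In particular, $v$ is bounded away from zero for large $n$. Fix $\alpha'<\alpha$. Using the remaining observations, we reject when
\begin{align*}
\sum_i\tilde J_{\hat\theta(Z_i)}(W_i)>z_{\alpha'}\Big\{\sum_iv(\hat\theta(Z_i))\Big\}^{1/2}.
\end{align*}

\emph{Step 3: its moments.} Fix $Z$, abbreviate $\hat\theta=\hat\theta(Z)$ and $\theta=\theta(Z)$, and take $r=4/a$. The function $J_{\hat\theta}$ is orthogonal to $\ell_{\hat\theta}(\beta_0,\theta)-1$. By H\"older's inequality and (B1),
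\begin{align*}
\big|\E_{\hat\theta}[\tilde J_{\hat\theta}\,\ell_{\hat\theta}(\beta_0,\theta)]\big|
=\big|\E_{\hat\theta}[(J_{\hat\theta}-J'_{\hat\theta})\{\ell_{\hat\theta}(\beta_0,\theta)-1\}]\big|
\le CDK^{-1+2/r}\le CDn^{-1/2+a/2}.
\end{align*}
Combine this with (B2) and average over $Z$. The mean of each summand is $t'\bar I/\sqrt n+o(n^{-1/2})$, where $\bar I=\E_ZI(\hat\theta(Z))\ge I_*$.

Similarly,
\begin{align*}
\big|\E_{\hat\theta}[\tilde J_{\hat\theta}^2\,\ell_{\hat\theta}(\beta,\theta)]-v(\hat\theta)\big|\le C(D+n^{-1/2})K^{2/r}.
\end{align*}
The variance of each summand is therefore $\bar v+o(1)$, where $\bar v=\E_Zv(\hat\theta(Z))\le\bar I$. The summands are bounded by $2K=o(\sqrt n)$, so Lindeberg's theorem applies. The rejection probability is $\Phi(t'\bar I/\sqrt{\bar v}-z_{\alpha'})+o(1)$, and $\bar I/\sqrt{\bar v}\ge\sqrt{I_*}$.

The sequence of laws was arbitrary. So the test has level $\alpha$ for large $n$, and its minimum power is at least $\Phi(t\sqrt{I_*}-z_{\alpha'})-o(1)$. Finally, let $\alpha'\uparrow\alpha$.
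\end{proof}

\subsection{Proofs for Section \ref{sec:lower}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $W=(X,Y)$ and $\theta=(u,v)\in[-M,M]^2$. Let $q_{\beta,\theta}$ be the density of $X=u+\eta$ and $Y=\beta X+v+\epsilon$. Put $\mathcal E(y)=\exp\{(y\epsilon-y^2/2)/\sigma_\epsilon^2\}$. Under $q_{\beta,\theta}$,
\begin{align*}
q_{\beta',\theta'}/q_{\beta,\theta}=\ell_{u'-u}\;\mathcal E\{(\beta'-\beta)X+v'-v\}.
\end{align*}
For fixed $y$, the function $\mathcal E$ and its first two derivatives have $L_r$ norms at most $C_re^{C_ry^2}$. Since $X$ is sub-Gaussian, these bounds have any prescribed moment when $|\beta'-\beta|$ is small enough. Taylor's theorem, H\"older's inequality, and Lemma \ref{lem:lr} now give (B1) and (B2), with $S_\theta=X\epsilon/\sigma_\epsilon^2$.

Take $\theta_0=0$. The space $\T_0$ contains $\ell_u\mathcal E(v)$ for $|u|,|v|\le M$. Since $\{\mathcal E(v)-1\}/v\to\epsilon/\sigma_\epsilon^2$ in $L_2$, it also contains $\ell_u\epsilon$. Hence $I(0)\le d_M^2/\sigma_\epsilon^2$, where $d_M$ is the distance from $\eta$ to the span of $\{\ell_u:|u|\le M\}$. As $M\to\infty$, $d_M$ decreases to $d$, and Lemma \ref{lem:converse} gives the result. Its proof uses a single law of $Z$ and a single pair of noise laws, so knowing them does not help.
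\end{proof}

It remains to verify Remark \ref{rem:lfd}. Each indicator in the design has mean $O(\log p/n)$, so the largest column sum among them has expectation $O(\log p)$. Multiply these columns by $\sqrt{n/\log p}$. The normalization in Proposition \ref{prop:pilot}(b) then holds, and we may take $b_n=O(s'\sqrt{\log p/n})$. This gives $b_n^2\log p=O(\log^2n+n^{1-2c})$, as required.

\section*{References}
\small
\begin{description}\itemsep0pt
\item Balakrishnan, S., Kennedy, E. H., and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. Preprint.
\item Barankin, E. W. (1949). Locally best unbiased estimates. \emph{Ann. Math. Statist.} 20.
\item Bickel, P. J., Klaassen, C. A. J., Ritov, Y., and Wellner, J. A. (1993). \emph{Efficient and Adaptive Estimation for Semiparametric Models}. Johns Hopkins University Press.
\item Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80.
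\item Bonhomme, S., Jochmans, K., and Weidner, M. (2024). A Neyman-orthogonalization approach to the incidental parameter problem. Preprint.
\item Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45.
\item Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W., and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21.
\item Greenshtein, E. and Ritov, Y. (2004). Persistence in high-dimensional linear predictor selection and the virtue of overparametrization. \emph{Bernoulli} 10.
\item Ingster, Y. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15.
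\item Javanmard, A. and Montanari, A. (2018). Debiasing the lasso: optimal sample size for Gaussian designs. \emph{Ann. Statist.} 46.
\item Jin, J., Mackey, L., and Syrgkanis, V. (2025). It's hard to be normal: the impact of noise on structure-agnostic estimation. Preprint.
\item Jin, J. and Syrgkanis, V. (2024). Structure-agnostic optimality of doubly robust learning for treatment effect estimation. Preprint.
\item Law, M. and Ritov, Y. (2021). Inference without compatibility: using exponential weighting for inference on a parameter of a linear model. \emph{Bernoulli} 27, 1467--1495. arXiv:1903.06295.
\item Lindsay, B. G. (1983). Efficiency of the conditional score in a mixture setting. \emph{Ann. Statist.} 11.
\item Mackey, L., Syrgkanis, V., and Zadik, I. (2018). Orthogonal machine learning: power and limitations. \emph{ICML}.
\item Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16.
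\item Ren, Z., Sun, T., Zhang, C.-H., and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. \emph{Ann. Statist.} 43.
\item van de Geer, S., B\"uhlmann, P., Ritov, Y., and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} 42.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Waterman, R. P. and Lindsay, B. G. (1996). Projected score methods for approximating conditional scores. \emph{Biometrika} 83.
\item Wyner, A. D. (1975). The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21.
\item Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76.
\item Zhang, Y., Wainwright, M. J., and Jordan, M. I. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. \emph{COLT}.
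\end{description}

\end{document}
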